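\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

\title[Weights for the Riesz transform]{The Riesz transform of the discrete Jacobi operator:\\ a characterization of the weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arenas, Ciaurri, and Labarga proved that the Riesz transform attached to the recurrence relation of the Jacobi polynomials satisfies weighted inequalities when $\alpha,\beta\ge-1/2$ and the weight is in $A_p(\N)$. For all $\alpha,\beta>-1$, we determine exactly the weights for which it is of strong type $(p,p)$, $1<p<\infty$, or of weak type $(p,p)$, $1\le p<\infty$, and we find the sharp power of the weight constant in the strong inequality. We also characterize the two-weight inequalities from $\ell^p$ into $\ell^q$ for $1<p<q<\infty$ and for $p=q=2$.
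\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $\alpha,\beta>-1$ and let $p_n^{(\alpha,\beta)}$, $n\in\N=\{0,1,2,\dots\}$, be the polynomials with positive leading coefficient that are orthonormal on $[-1,1]$ for
\[
d\mu_{\alpha,\beta}(x)=(1-x)^\alpha(1+x)^\beta\,dx.
\]
The coefficients of their three-term recurrence form a symmetric tridiagonal matrix $J^{(\alpha,\beta)}$. On $\ell^2(\N)$, the operator $\mathcal{J}^{(\alpha,\beta)}=J^{(\alpha,\beta)}-I$ factors as $-\delta^\star\delta$ (see \cite{ACL1}), where
\[
\delta f(n)=d_nf(n)-e_nf(n+1),
\]
$d_0=\sqrt{2(\alpha+1)/(\alpha+\beta+2)}$, and
\begin{align*}
d_n&=\sqrt{\frac{2(n+\alpha+\beta+1)(n+\alpha+1)}{(2n+\alpha+\beta+1)(2n+\alpha+\beta+2)}},\qquad n\ge1,\\
e_n&=\sqrt{\frac{2(n+\beta+1)(n+1)}{(2n+\alpha+\beta+2)(2n+\alpha+\beta+3)}},\qquad n\ge0.
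\end{align*}
The semigroup it generates acts on a finitely supported sequence $f$ by
\[
W_tf(n)=\sum_{m=0}^\infty f(m)\int_{-1}^1e^{-(1-x)t}p_m^{(\alpha,\beta)}(x)p_n^{(\alpha,\beta)}(x)\,d\mu_{\alpha,\beta}(x).
\]
The subject of this paper is the Riesz transform, formally $\delta(-\mathcal{J}^{(\alpha,\beta)})^{-1/2}$, which we define as
\begin{equation}\label{eq:def}
\cR f(n)=\frac1{\sqrt\pi}\int_0^\infty\delta W_tf(n)\,\frac{dt}{\sqrt t}.
\end{equation}

Harmonic analysis of this kind was developed in \cite{CGRTV} for the discrete Laplacian and in \cite{BCFR} for ultraspherical expansions. The Jacobi case is treated in \cite{ACL1,ACL2,ACL3,BL}. In \cite{ACL2}, Arenas, Ciaurri, and Labarga introduced $\cR$ for $\alpha,\beta\ge-1/2$, by a limit that agrees with \eqref{eq:def}. They proved that it is of strong type $(p,p)$, $1<p<\infty$, for the weights in the Muckenhoupt class $A_p(\N)$, and of weak type $(1,1)$ for those in $A_1(\N)$. The operator $\cR$ also transplants Jacobi coefficients from $(\alpha,\beta)$ to $(\alpha+1,\beta)$. Such transplantations were studied with power weights in \cite{Askey} and with $A_p(\N)$ weights in \cite{ACLT}. These results give sufficient conditions on the weight. Our aim is to find conditions that are also necessary, with no restriction on $\alpha$ and $\beta$.

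Some notation is needed for the statements. Weights are strictly positive sequences on $\N$, and $w(E)=\sum_{n\in E}w(n)$. The spaces $\ell^p(w)$ and $\ell^{p,\infty}(w)$ are given by
\[
\|f\|_{\ell^p(w)}=\Big(\sum_{n=0}^\infty|f(n)|^pw(n)\Big)^{1/p},\qquad
\|f\|_{\ell^{p,\infty}(w)}=\sup_{\lambda>0}\lambda\,w(\{|f|>\lambda\})^{1/p}.
\]
Operator norms are taken over finitely supported sequences. By truncation and Fatou's lemma, the bounds for $\cR$ then hold on $\ell^2(\N)\cap\ell^p(w)$. The constants implicit in $\lesssim$ and $\simeq$ depend only on $\alpha$, $\beta$, and the Lebesgue exponents. Unless it is called real, an interval is a set $I=[l,r]=\{l,\dots,r\}\subset\N$, and $|I|=r-l+1$. Throughout,
\[
\eta=\alpha+\frac32>\frac12 .
\]
For $1<p<\infty$ and $p'=p/(p-1)$ we set
\begin{multline*}
[w]_{p,\alpha}=\sup_{0\le l\le r}\frac1{(r-l+1)^p}
\Bigg(\sum_{k=l}^r\Big(\frac{k+1}{r+1}\Big)^{\eta p}w(k)\Bigg)\\
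\times\Bigg(\sum_{k=l}^r\Big(\frac{k+1}{r+1}\Big)^{(\eta-1)p'}w(k)^{1-p'}\Bigg)^{p-1},
\end{multline*}
and for $p=1$,
\[
[w]_{1,\alpha}=\sup_{0\le l\le r}\frac{w([l,r])}{r-l+1}
\max\bigg\{\Big(\frac{l+1}{r+1}\Big)^{\eta-1}\frac1{w(l)},\ \Big(\frac{l+1}{r+1}\Big)^{\eta}\frac1{w(r)}\bigg\}.
\]
Taking $l=r$ shows that $[w]_{p,\alpha}\ge1$. We write $w\in A_p^\alpha(\N)$ when $[w]_{p,\alpha}<\infty$.

\begin{thm}\label{th:one}
Let $\alpha,\beta>-1$ and let $w$ be a weight.
\begin{enumerate}
\item[(a)] For $1<p<\infty$, the following are equivalent: $w\in A_p^\alpha(\N)$; $\cR$ is bounded on $\ell^p(w)$; $\cR$ is bounded from $\ell^p(w)$ into $\ell^{p,\infty}(w)$. Moreover,
\[
[w]_{p,\alpha}^{1/p}\lesssim\|\cR\|_{\ell^p(w)\to\ell^p(w)}\lesssim[w]_{p,\alpha}^{\max\{1,1/(p-1)\}},
\]
and the exponent on the right cannot be lowered.
\item[(b)] $\cR$ is bounded from $\ell^1(w)$ into $\ell^{1,\infty}(w)$ if and only if $w\in A_1^\alpha(\N)$. Moreover,
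\[
[w]_{1,\alpha}\lesssim\|\cR\|_{\ell^1(w)\to\ell^{1,\infty}(w)}\lesssim[w]_{1,\alpha}\log(e+[w]_{1,\alpha}).
\]
\end{enumerate}
\end{thm}

The classes do not depend on $\beta$. For power weights we will check that
\begin{equation}\label{eq:power}
(n+1)^\gamma\in A_p^\alpha(\N)\iff
\begin{cases}
|\gamma+1|<(\alpha+3/2)p,&1<p<\infty,\\
|\gamma+1|\le\alpha+3/2,&p=1,
\end{cases}
\end{equation}
whereas $A_p(\N)$ corresponds to $0<\gamma+1<p$, or $0<\gamma+1\le1$ if $p=1$. When $\alpha\ge-1/2$, the definitions give $A_p(\N)\subset A_p^\alpha(\N)$, and the inclusion is strict by \eqref{eq:power}. Thus Theorem \ref{th:one} contains the main theorem of \cite{ACL2} and improves it for every value of the parameters. When $\alpha<-1/2$, some $A_p(\N)$ weights are not admissible. In that case $\cR$ is bounded on the unweighted space $\ell^p(\N)$, $1<p<\infty$, exactly when $p>2/(2\alpha+3)$.

The second result concerns two unrelated weights $u$ and $v$. Given $1<p\le q<\infty$, we put $\sigma=v^{1-p'}$ and write $\|T\|$ for the norm of $T:\ell^p(v)\to\ell^q(u)$. Let
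\begin{align*}
\cB_1&=\sup_{N\ge0}\Big(\sum_{n\ge N}\frac{u(n)}{(n+1)^{\eta q}}\Big)^{1/q}\Big(\sum_{m\le N}(m+1)^{(\eta-1)p'}\sigma(m)\Big)^{1/p'},\\
\cB_2&=\sup_{N\ge0}\Big(\sum_{n\le N}(n+1)^{\eta q}u(n)\Big)^{1/q}\Big(\sum_{m>N}\frac{\sigma(m)}{(m+1)^{(\eta+1)p'}}\Big)^{1/p'}.
\end{align*}
The discrete Hilbert transform localized to an interval $L$ is
\[
H_Lf(n)=\frac{\chi_L(n)}{\pi}\sum_{m\in L}\frac{f(m)}{n-m+1/2}.
\]
It will be used on the intervals $L_k=\{n\in\N:2^{k-1}\le n+1<2^{k+2}\}$, $k\ge0$. Finally, to each interval $I$ we attach the sequences
\[
\varphi_I(m)=(m+1)^{(\eta-1)(p'-1)}\sigma(m)\chi_I(m),\qquad
\psi_I(n)=(n+1)^{\eta(q-1)}u(n)\chi_I(n).
\]
Writing $\cR^*$ for the transpose of $\cR$, we let $\cT\in(0,\infty]$ be the least constant such that, for all $I$,
\begin{equation}\label{eq:testing}
\|\cR\varphi_I\|_{\ell^q(u)}\le\cT\|\varphi_I\|_{\ell^p(v)},\qquad
\|\cR^*\psi_I\|_{\ell^{p'}(\sigma)}\le\cT\|\psi_I\|_{\ell^{q'}(u^{1-q'})}.
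\end{equation}

\begin{thm}\label{th:two}
Let $\alpha,\beta>-1$, $1<p\le q<\infty$, and let $u,v$ be arbitrary weights.
\begin{enumerate}
\item[(a)] $\|\cR\|\simeq\cB_1+\cB_2+\sup_{k\ge0}\|H_{L_k}\|$.
\item[(b)] If $p<q$ or $p=q=2$, then $\|\cR\|\simeq\cT$. In particular, $\cR$ is bounded from $\ell^p(v)$ into $\ell^q(u)$ if and only if \eqref{eq:testing} holds with a finite constant.
\end{enumerate}
\end{thm}

For $p<q$, part (a) and Lemma \ref{lem:H-two} below also give a criterion that involves only explicit sums of positive terms. For $p=q\ne2$ we obtain only the reduction (a) to the Hilbert transform, for which testing on intervals is known to be insufficient on the real line \cite{ALSU}.

The closest models for Theorem \ref{th:one} are the work of Andersen \cite{And} on the discrete Hilbert transform of even and odd sequences and that of Andersen and Kerman \cite{AK} on the Riesz transform of the Bessel operator on $(0,\infty)$. Up to normalization, $A_p^\alpha(\N)$ is a discrete version of the class in \cite{AK}. The sharp exponent in the Bessel setting was found recently by Wen \cite{Wen}. From that setting we also borrow the splitting into a local Hilbert transform and two Hardy operators; see \cite{AK,BHNV}. The case $p=q=2$ of Theorem \ref{th:two}(b) rests on the two-weight theorem for the Hilbert transform \cite{LSSU,Lacey,Hyt}. For general Calder\'on--Zygmund operators there is a testing theorem under a side condition on the weights \cite{DLSVWY}; no such condition is needed here.

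The main new ingredient is a description of the kernel of $\cR$: its sign, its exact size, and its principal part near the diagonal. Instead of estimating oscillatory integrals over $[-1,1]$ as in \cite{ACL2}, we evaluate the polynomials to the right of $1$, where everything is positive.

Section \ref{sec:tools} collects what we need about Hardy and Hilbert operators, and Section \ref{sec:def} justifies \eqref{eq:def}. In Section \ref{sec:proof} both theorems are derived from two kernel estimates, which are established in Section \ref{sec:kernel}. The auxiliary lemmas are proved in Section \ref{sec:lemmas}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weighted theory for Hardy and Hilbert operators}\label{sec:tools}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first recall three known results. The first is the discrete Hardy inequality and its dual, written for the operators
\[
\cP f(n)=\frac1{(n+1)^\eta}\sum_{m\le n}(m+1)^{\eta-1}f(m),\qquad
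\cQ f(n)=(n+1)^\eta\sum_{m>n}\frac{f(m)}{(m+1)^{\eta+1}}.
\]

\begin{thm}[\cite{AH,Ben}]\label{th:Hardy}
For $1<p\le q<\infty$ we have $\|\cP\|\simeq\cB_1$ and $\|\cQ\|\simeq\cB_2$.
\end{thm}

\begin{thm}[\cite{Pet} for $p>1$, \cite{LOP} for $p=1$]\label{th:sharp}
Let $W\in A_p(\mathbb{R})$ have Muckenhoupt constant $[W]_{A_p}$. If $1<p<\infty$, the Hilbert transform $\mathbf{H}$ has norm at most $C_p[W]_{A_p}^{\max\{1,1/(p-1)\}}$ on $L^p(W)$. If $p=1$, its norm from $L^1(W)$ into $L^{1,\infty}(W)$ is at most $C[W]_{A_1}\log(e+[W]_{A_1})$.
\end{thm}

\begin{thm}\label{th:testing}
Let $\nu_1,\nu_2$ be finitely supported positive measures on $\mathbb{R}$. Assume that either
\begin{enumerate}
\item[(i)] \textup{(\cite[Theorem 1.1]{Hyt})} $K(x)=1/x$, $p=q=2$, and the supports are disjoint; or
\item[(ii)] \textup{(\cite{Saw})} $K(x)=1/(1+|x|)$ and $1<p\le q<\infty$.
\end{enumerate}
Then the norm of $g\mapsto K*(g\,d\nu_1)$ from $L^p(\nu_1)$ into $L^q(\nu_2)$ is comparable to the least $C$ such that, for every bounded real interval $X$,
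\[
\|K*(\chi_Xd\nu_1)\|_{L^q(\nu_2)}\le C\nu_1(X)^{1/p},\qquad
\|K*(\chi_Xd\nu_2)\|_{L^{p'}(\nu_1)}\le C\nu_2(X)^{1/q'}.
\]
\end{thm}

We now state the discrete facts that will be used; their proofs are in Section \ref{sec:lemmas}. Kernels are written so that $Tf(n)=\sum_mf(m)T(m,n)$. For an interval $L$, let
\[
\cA(L)=\max_{I\subset L}\frac{u(I)^{1/q}\sigma(I)^{1/p'}}{|I|},
\]
where $I$ runs over intervals and $\sigma(I)^{1/p'}$ means $\max_I1/v$ if $p=1$.

\begin{lem}\label{lem:average}
Let $1\le p\le q<\infty$ and $\nu\in\N$. The operator with kernel $M_\nu(m,n)=2^{-\nu}\chi_{\{|n-m|<2^\nu\}}$ on $L\times L$ has norm at most $4\cA(L)$.
\end{lem}

\begin{lem}\label{lem:median}
Let $1<p\le q<\infty$ and let $Y$ be $\ell^q(u)$ or $\ell^{q,\infty}(u)$. Let $A$ and $B$ be positive sequences on an interval $I$, and suppose that
\[
\operatorname{sgn}(n-m+1/2)\,T(m,n)\ge A(m)B(n),\qquad m,n\in I.
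\]
If $\|Tf\|_Y\le\cN\|f\|_{\ell^p(v)}$ for $f=A^{p'-1}\sigma\chi_{I'}$ and all intervals $I'\subset I$, then
\[
\|B\chi_I\|_Y\,\|A\chi_I\|_{\ell^{p'}(\sigma)}\le4\cN.
\]
\end{lem}

\begin{lem}\label{lem:H-one}
Let $u=v=w$, $p=q$, and $A=\cA(L)^p$. Then $\|H_L\|\lesssim A^{\max\{1,1/(p-1)\}}$ if $1<p<\infty$, and $\|H_L\|_{\ell^1(w)\to\ell^{1,\infty}(w)}\lesssim A\log(e+A)$ if $p=1$.
\end{lem}

For $1<p\le q<\infty$, let $\cT(L)$ be the least constant such that, for all intervals $I\subset L$,
\[
\|H_L(\sigma\chi_I)\|_{\ell^q(u)}\le\cT(L)\sigma(I)^{1/p},\qquad
\|H_L^*(u\chi_I)\|_{\ell^{p'}(\sigma)}\le\cT(L)u(I)^{1/q'}.
\]
Lemma \ref{lem:median}, with $A=1$ and $B=1/(\pi|I|)$, shows that
\begin{equation}\label{eq:A-T}
\cA(L)\lesssim\cT(L)\le\|H_L\|.
\end{equation}
We also put $\omega_I(m)=\chi_L(m)/(|I|+\operatorname{dist}(m,I))$ and
\[
\cG(L)=\max_{I\subset L}\Big(u(I)^{1/q}\|\omega_I\|_{\ell^{p'}(\sigma)}+\sigma(I)^{1/p'}\|\omega_I\|_{\ell^q(u)}\Big).
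\]

\begin{lem}\label{lem:H-two}
If $p=q=2$, then $\|H_L\|\simeq\cT(L)$. If $1<p<q<\infty$, then $\|H_L\|\simeq\cT(L)\simeq\cG(L)$.
\end{lem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Riesz transform for $\alpha,\beta>-1$}\label{sec:def}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From here on we abbreviate $p_n=p_n^{(\alpha,\beta)}$, $\tilde p_n=p_n^{(\alpha+1,\beta)}$, $\mu=\mu_{\alpha,\beta}$, and $d\tilde\mu=(1-x)\,d\mu$. With the convention $e_{-1}\tilde p_{-1}=0$,
\begin{equation}\label{eq:contig}
d_np_n-e_np_{n+1}=(1-x)\tilde p_n,\qquad d_n\tilde p_n-e_{n-1}\tilde p_{n-1}=p_n.
\end{equation}
The first identity is \cite[18.9.6]{NIST} in normalized form. It gives the coefficients $\int p_n\tilde p_k\,d\tilde\mu$ of $p_n$ in the basis $\{\tilde p_k\}$, and hence the second. The formulas for $d_n$ and $e_n$, the standard values in \cite[\S18.3 and \S18.6]{NIST}, and Stirling's formula yield
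\begin{equation}\label{eq:hyp}
|\sqrt2\,d_n-1|+|\sqrt2\,e_n-1|\lesssim\frac1{n+1},\qquad p_n(1)\simeq(n+1)^{\eta-1}.
\end{equation}
These are the only properties of the Jacobi polynomials that we use. Identities \eqref{eq:contig} hold, with suitable positive $d_n$ and $e_n$, for any finite positive measure $\mu$ on $[-1,1]$ with infinite support. So both theorems remain true, with constants depending on $\mu$, whenever \eqref{eq:hyp} holds for some $\eta>1/2$.

In \cite{ACL2}, the Riesz transform is defined as the limit of $\delta(-\mathcal{J}^{(\alpha,\beta)})^{-s}f(n)$ as $s\to1/2^-$, where
\begin{equation}\label{eq:frac}
(-\mathcal{J}^{(\alpha,\beta)})^{-s}f(n)=\frac1{\Gamma(s)}\int_0^\infty W_tf(n)\,t^{s-1}\,dt.
\end{equation}

\begin{propo}\label{prop:def}
Let $\alpha,\beta>-1$ and let $f$ be finitely supported. The integral \eqref{eq:def} converges absolutely, and $\cR f(n)=\sum_mf(m)R(m,n)$ with
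\begin{equation}\label{eq:kernel}
R(m,n)=\int_{-1}^1(1-x)^{-1/2}p_m(x)\tilde p_n(x)\,d\tilde\mu(x).
\end{equation}
The operator $\cR$ is an isometry of $\ell^2(\N)$, and for $\alpha\ge-1/2$ it agrees with the limit above.
\end{propo}

\begin{proof}
Let $F=\sum_mf(m)p_m$. By \eqref{eq:contig}, $\delta W_tf(n)=\int e^{-(1-x)t}F\tilde p_n\,d\tilde\mu$. Since $\int_0^\infty e^{-(1-x)t}t^{s-1}\,dt=\Gamma(s)(1-x)^{-s}$ and $(1-x)^{-1/2}\in L^1(\tilde\mu)$, Fubini's theorem gives the first assertion. Thus $\cR f$ is the sequence of coefficients of $(1-x)^{-1/2}F$ in the basis $\{\tilde p_n\}$, and its norm is $\|F\|_{L^2(\mu)}=\|f\|_{\ell^2(\N)}$.

In the same way, \eqref{eq:frac} converges absolutely for $0<s<\alpha+1$, and applying $\delta$ to it gives $\int(1-x)^{-s}F\tilde p_n\,d\tilde\mu$. When $\alpha\ge-1/2$ we can let $s\to1/2^-$ by dominated convergence.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
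\section{Proof of Theorems \ref{th:one} and \ref{th:two}}\label{sec:proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Both theorems depend on the next two propositions, which are proved in Section \ref{sec:kernel}.

\begin{propo}\label{prop:size}
Let $\alpha,\beta>-1$. For all $m,n\in\N$,
\[
\Big(n-m+\frac12\Big)R(m,n)\simeq\frac{(m+1)^{\eta-1}(n+1)^\eta}{(m+n+2)^{2\eta-1}}.
\]
In particular, $R(m,n)$ is positive for $m\le n$ and negative for $m>n$.
\end{propo}

\begin{propo}\label{prop:local}
Let $\alpha,\beta>-1$. If $1/8\le(m+1)/(n+1)\le8$, then
\[
\bigg|R(m,n)-\frac1{\pi(n-m+1/2)}\bigg|\lesssim\frac1{\sqrt{(n+1)(|n-m|+1)}}.
\]
\end{propo}

Let $D_k=\{n:2^k\le n+1<2^{k+1}\}$, so that $L_k=D_{k-1}\cup D_k\cup D_{k+1}$ with $D_{-1}=\emptyset$. Let $E_kf=\chi_{L_k}\cR(f\chi_{L_k})-H_{L_k}f$. By Proposition \ref{prop:local},
\[
|E_k(m,n)|\lesssim\sum_{\nu=0}^{k+2}2^{(\nu-k)/2}M_\nu(m,n),\qquad m,n\in L_k,
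\]
as one sees by keeping the least $\nu$ with $|n-m|<2^\nu$. Hence Lemma \ref{lem:average} gives
\begin{equation}\label{eq:error}
\|E_k\|\lesssim\cA(L_k),\qquad 1\le p\le q<\infty.
\end{equation}
By Proposition \ref{prop:size}, $|R(m,n)|$ is at least a constant times the kernel of $\cP+\cQ$, and the two are comparable if $n\in D_k$ and $m\notin L_k$. Therefore
\begin{equation}\label{eq:split}
|\cR f(n)|\lesssim|H_{L_k}f(n)|+|E_kf(n)|+\cP|f|(n)+\cQ|f|(n),\qquad n\in D_k.
\end{equation}
We start with the two-weight theorem, since the other proof uses it.

\begin{proof}[Proof of Theorem \ref{th:two}]
Each integer lies in at most three of the $L_k$, and $p\le q$. So \eqref{eq:split}, \eqref{eq:error}, \eqref{eq:A-T}, and Theorem \ref{th:Hardy} give
\begin{equation}\label{eq:upper}
\|\cR\|\lesssim\cB_1+\cB_2+\sup_k\|H_{L_k}\|.
\end{equation}
By duality, $\cT\le\|\cR\|$. We claim that
\begin{equation}\label{eq:claim}
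\cB_1+\cB_2+\sup_k\|E_k\|+\sup_k\cT(L_k)\lesssim\cT.
\end{equation}

Take first $I=[0,N]$. Proposition \ref{prop:size} shows that, for $n\ge N$ and $m>N$,
\[
\cR\varphi_I(n)\gtrsim\frac{\|\varphi_I\|_{\ell^p(v)}^p}{(n+1)^\eta},\qquad
-\cR^*\psi_I(m)\gtrsim\frac{\|\psi_I\|_{\ell^{q'}(u^{1-q'})}^{q'}}{(m+1)^{\eta+1}}.
\]
The numerators are the finite sums in $\cB_1$ and $\cB_2$, respectively. Inserting these bounds in \eqref{eq:testing}, we get $\cB_1+\cB_2\lesssim\cT$.

Now let $I\subset L_k$. The sequence $b(m)=(m+1)^{-(\eta-1)(p'-1)}$ is positive and monotone. Hence $b\chi_I=\sum_i\gamma_i\chi_{I_i}$ with intervals $I_i\subset I$, $\gamma_i\ge0$, and $\sum_i\gamma_i=\max_Ib$. Then $\sigma\chi_I=\sum_i\gamma_i\varphi_{I_i}$, and
\begin{equation}\label{eq:plain}
\|\cR(\sigma\chi_I)\|_{\ell^q(u)}\le\cT\,\|\varphi_I\|_{\ell^p(v)}\max_Ib
\le\cT\,\frac{\max_Ib}{\min_Ib}\,\sigma(I)^{1/p}\lesssim\cT\sigma(I)^{1/p}.
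\end{equation}
Likewise, $\|\cR^*(u\chi_I)\|_{\ell^{p'}(\sigma)}\lesssim\cT u(I)^{1/q'}$. By \eqref{eq:plain} and Proposition \ref{prop:size}, Lemma \ref{lem:median} applies to $\cR$ on $I$ with $A=1$ and $B\simeq1/|I|$. It gives $\cA(L_k)\lesssim\cT$, so $\|E_k\|\lesssim\cT$ by \eqref{eq:error}. Subtracting $E_k$ in \eqref{eq:plain}, and $E_k^*$ in the dual estimate, we obtain $\cT(L_k)\lesssim\cT$. This proves \eqref{eq:claim}.

Since $\|H_{L_k}\|\le\|\cR\|+\|E_k\|$, \eqref{eq:claim} gives the reverse of \eqref{eq:upper}, and (a) follows. Part (b) follows from \eqref{eq:upper}, Lemma \ref{lem:H-two}, and \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:one}(a)]
Here $u=v=w$, $p=q$, and $[w]=[w]_{p,\alpha}$.

\emph{Sufficiency.} The definition of $[w]$ gives $\cA(L_k)^p\lesssim[w]$. By \eqref{eq:upper} and Lemma \ref{lem:H-one}, it is enough to show that $\cB_1\lesssim[w]^{1/(p-1)}$ and $\cB_2\lesssim[w]$. Put $U_{-1}=S_{-1}=0$ and
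\[
U_k=\sum_{n+1<2^{k+1}}(n+1)^{\eta p}w(n),\qquad S_k=\sum_{n+1<2^{k+1}}(n+1)^{(\eta-1)p'}\sigma(n).
\]
We use the definition of $[w]$ with $l=0$, and then H\"older's inequality in the sum $\sum_{n\in D_k}(n+1)^{2\eta-1}\simeq2^{2\eta k}$. This yields
\[
U_kS_k^{p-1}\lesssim[w]\,2^{2\eta pk}\lesssim[w](U_k-U_{k-1})(S_k-S_{k-1})^{p-1}.
\]
Consequently, for some $c=c(\alpha,p)\in(0,1)$,
\[
U_{k-1}\le(1-c[w]^{-1})U_k,\qquad S_{k-1}\le(1-c[w]^{1-p'})S_k.
\]
Splitting the infinite sums in $\cB_1$ and $\cB_2$ into the blocks $D_k$, we find
\begin{align*}
\cB_1^p&\lesssim\sup_jS_j^{p-1}\sum_{k\ge j}2^{-2\eta pk}U_k\lesssim[w]\sup_j\sum_{k\ge j}\Big(\frac{S_j}{S_k}\Big)^{p-1}\lesssim[w]^{p'},\\
\cB_2^{p'}&\lesssim\sup_jU_j^{p'-1}\sum_{k\ge j}2^{-2\eta p'k}S_k\lesssim[w]^{p'-1}\sup_j\sum_{k\ge j}\Big(\frac{U_j}{U_k}\Big)^{p'-1}\lesssim[w]^{p'},
\end{align*}
which are the required bounds.

\emph{Necessity.} Let $Y$ be $\ell^p(w)$ or $\ell^{p,\infty}(w)$, and suppose that $\cR:\ell^p(w)\to Y$ has finite norm $\cN$. Because $2\eta-1>0$, Proposition \ref{prop:size} allows us to use Lemma \ref{lem:median} on any $I=[l,r]$ with $A(m)=(\frac{m+1}{r+1})^{\eta-1}$ and $B(n)\simeq|I|^{-1}(\frac{n+1}{r+1})^\eta$. Thus
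\begin{equation}\label{eq:nec}
\Big\|\Big(\frac{\cdot+1}{r+1}\Big)^\eta\chi_I\Big\|_Y\,
\Big\|\Big(\frac{\cdot+1}{r+1}\Big)^{\eta-1}\chi_I\Big\|_{\ell^{p'}(\sigma)}\lesssim\cN|I|.
\end{equation}
For $Y=\ell^p(w)$ this says that $[w]^{1/p}\lesssim\cN$.

Let $Y=\ell^{p,\infty}(w)$ and $r\in D_k$. If $I\subset L_k$, the first sequence in \eqref{eq:nec} is comparable to $\chi_I$, so its weak and strong norms are comparable. Otherwise $|I|\simeq2^k$, and in estimating $[w]$ we may replace $I$ by $D_0\cup\dots\cup D_k$. For this interval the weak norm controls the strong one provided that
\begin{equation}\label{eq:geom}
\sup_k\frac1{V_k}\sum_{j\le k}V_j<\infty,\qquad\text{where }V_j=2^{\eta pj}w(D_j).
\end{equation}
To prove \eqref{eq:geom}, fix $j<N$ and take
\[
f=\sum_{k=j+1}^N2^{\eta k}V_k^{1-p'}\chi_{D_k},\qquad Z=\sum_{k=j+1}^NV_k^{1-p'}=\|f\|_{\ell^p(w)}^p.
\]
On $D_j$ we have $-\cR f\gtrsim\cQ f\gtrsim2^{\eta j}Z$, so $V_j^{1/p}Z\lesssim\cN Z^{1/p}$. Letting $N\to\infty$, we see that the tails $Z_j=\sum_{k\ge j}V_k^{1-p'}$ satisfy $Z_j\le C_wV_j^{1-p'}$, with $C_w>1$ independent of $j$. Then $Z_{j+1}\le(1-1/C_w)Z_j$, and
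\[
V_k^{1-p'}\le C_w(1-1/C_w)^{k-j}V_j^{1-p'},\qquad k\ge j.
\]
This implies \eqref{eq:geom}, so $w\in A_p^\alpha(\N)$.

\emph{Power weights and sharpness.} The averages of $(\frac{k+1}{r+1})^b$ over the intervals $[l,r]$ are bounded below by a positive constant depending on $b$. They are at most $\max\{1,1/(b+1)\}$ if $b>-1$, and unbounded if $b\le-1$. For $w(n)=(n+1)^\gamma$, the two exponents occurring in $[w]$ satisfy
\[
b_1+1=\eta p+\gamma+1,\qquad b_2+1=(p'-1)(\eta p-\gamma-1).
\]
This proves \eqref{eq:power} for $p>1$. Now let $\varepsilon>0$ be small. If $\gamma+1=\eta p-\varepsilon$, then $[w]\lesssim\varepsilon^{1-p}$, while
\[
\cB_1\ge\lim_{N\to\infty}\Big(\sum_{n\ge N}(n+1)^{-1-\varepsilon}\Big)^{1/p}\Big(\sum_{m\le N}(m+1)^{-1+\varepsilon(p'-1)}\Big)^{1/p'}\simeq\frac1\varepsilon.
\]
If $\gamma+1=-\eta p+\varepsilon$, then $[w]\lesssim1/\varepsilon$, and the same computation gives $\cB_2\gtrsim1/\varepsilon$. Since $\|\cR\|\gtrsim\cB_1+\cB_2$, an admissible exponent must be at least $1/(p-1)$ and at least $1$.
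\end{proof}

\begin{proof}[Proof of Theorem \ref{th:one}(b)]
Now $p=q=1$ and $[w]=[w]_{1,\alpha}$.

\emph{Necessity.} For $n\in[l,r]$, Proposition \ref{prop:size} gives
\[
|R(l,n)|\gtrsim\frac1{r-l+1}\Big(\frac{l+1}{r+1}\Big)^{\eta-1},\qquad
|R(r,n)|\gtrsim\frac1{r-l+1}\Big(\frac{l+1}{r+1}\Big)^{\eta}.
\]
In the first bound we used that $(n-l+1)(n+1)^{\eta-1}=\frac{n-l+1}{n+1}(n+1)^\eta$ increases with $n$. Applying the weak inequality to $\chi_{\{l\}}$ and $\chi_{\{r\}}$ gives the lower bound in (b).

\emph{Sufficiency.} If $m\in I=[l,r]\subset L_k$, then
\[
w(I)\le w([l,m])+w([m,r])\lesssim[w]\,|I|\,w(m),
\]
so $\cA(L_k)\lesssim[w]$. Lemma \ref{lem:H-one}, \eqref{eq:error}, and the bounded overlap of the $L_k$ take care of the first two terms in \eqref{eq:split}. For the other two we argue directly; general weak Hardy inequalities can be found in \cite{AM}. We have
\begin{equation}\label{eq:blocks}
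w(D_j)\lesssim[w]\,2^{\eta|j-k|}\,2^kw(m),\qquad m\in D_k.
\end{equation}
For $j=k$ this was just shown. For $j\ne k$, apply the definition of $[w]$ to the smallest interval containing $m$ and $D_j$.

Let $F_k=2^{-k}\sum_{m\in D_k}|f(m)|$, so that $\cP|f|\lesssim2^{-\eta j}\sum_{k\le j}2^{\eta k}F_k$ on $D_j$. Given $\lambda>0$, set
\[
\Omega=\Big\{j:\sum_{k\le j}2^{\eta k}F_k>\lambda2^{\eta j}\Big\},\qquad\phi_k=\sup_{j\ge k}2^{-\eta j}w(D_j).
\]
The set $\Omega$ is finite and $\phi$ is nonincreasing. For $x>0$, looking at the largest $j\in\Omega$ with $\phi_j>x$, if there is one, we get
\[
\sum_{j\in\Omega,\ \phi_j>x}2^{\eta j}\lesssim\frac1\lambda\sum_{k:\ \phi_k>x}2^{\eta k}F_k.
\]
Integration in $x$ and \eqref{eq:blocks} give
\[
\sum_{j\in\Omega}w(D_j)\le\sum_{j\in\Omega}2^{\eta j}\phi_j\lesssim\frac1\lambda\sum_k2^{\eta k}\phi_kF_k\lesssim\frac{[w]}\lambda\|f\|_{\ell^1(w)}.
\]
For $\cQ$ we have $\cQ|f|\lesssim2^{\eta j}\sum_{k\ge j}2^{-\eta k}F_k$ on $D_j$. The same argument applies with $-\eta$ in place of $\eta$, sums over $k\ge j$, the nondecreasing sequence $\phi_k=\max_{j\le k}2^{\eta j}w(D_j)$, and the smallest $j\in\Omega$ with $\phi_j>x$. This proves (b).

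It remains to check \eqref{eq:power} for $p=1$. Only intervals with $x=(r+1)/(l+1)\ge2$ matter. For these, up to constants depending also on $\gamma$, the expression defining $[w]$ is $x^{|\gamma+1|-\eta}$ if $\gamma\ne-1$, and $x^{-\eta}\log x$ if $\gamma=-1$. It is bounded exactly when $|\gamma+1|\le\eta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Propositions \ref{prop:size} and \ref{prop:local}}\label{sec:kernel}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin by writing $|R(m,n)|$ as the integral of a positive function, using the classical factorization of the resolvent of a Jacobi matrix. For $t>0$ let $z=1+t^2/2$, and consider the functions of the second kind
\[
Q_n=\int_{-1}^1\frac{p_n(x)}{z-x}\,d\mu(x),\qquad\tilde Q_n=\int_{-1}^1\frac{\tilde p_n(x)}{z-x}\,d\tilde\mu(x).
\]
If $P$ is a polynomial of degree at most $n$, then $(P(z)-P(x))/(z-x)$ has degree less than $n$. By orthogonality,
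\begin{equation}\label{eq:second}
\int_{-1}^1\frac{Pp_n}{z-x}\,d\mu=P(z)Q_n,\qquad\int_{-1}^1\frac{P\tilde p_n}{z-x}\,d\tilde\mu=P(z)\tilde Q_n.
\end{equation}
The numbers $p_n(z)$ and $\tilde p_n(z)$ are positive. Taking $P=p_n$ and $P=\tilde p_n$, we see that so are $Q_n$ and $\tilde Q_n$. We interlace the two families into three positive sequences:
\begin{align*}
c_{2n}&=\sqrt2\,d_n,&y_{2n}&=p_n(z),&\xi_{2n}&=\tfrac t2\,Q_n,\\
c_{2n+1}&=\sqrt2\,e_n,&y_{2n+1}&=\tfrac t{\sqrt2}\,\tilde p_n(z),&\xi_{2n+1}&=\tfrac1{\sqrt2}\,\tilde Q_n.
\end{align*}
Integrating \eqref{eq:contig} against $d\mu/(z-x)$ and $d\tilde\mu/(z-x)$, respectively, gives
\[
d_nQ_n-e_nQ_{n+1}=\tilde Q_n,\qquad d_n\tilde Q_n-e_{n-1}\tilde Q_{n-1}=\int_{-1}^1p_n\,d\mu-\frac{t^2}2Q_n.
\]
Together with \eqref{eq:contig} at $x=z$, this means that
\begin{equation}\label{eq:rec}
c_jy_{j+1}=c_{j-1}y_{j-1}+ty_j,\qquad c_{j-1}\xi_{j-1}=c_j\xi_{j+1}+t\xi_j,\qquad j\ge1,
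\end{equation}
with $c_0y_1=ty_0$ and $c_0\xi_1+t\xi_0=1/y_0$. By induction on $j$,
\begin{equation}\label{eq:wronski}
c_j(\xi_jy_{j+1}+\xi_{j+1}y_j)=1,\qquad j\ge0.
\end{equation}

We insert
\[
(1-x)^{-1/2}=\frac{\sqrt2}\pi\int_0^\infty\frac{dt}{z-x}
\]
in \eqref{eq:kernel} and change the order of integration. For $m\le n$ we use the second identity in \eqref{eq:second} with $P=p_m$. For $m>n$ we use the first one with $P=(1-x)\tilde p_n$. The result is
\begin{equation}\label{eq:positive}
R(m,n)=\frac2\pi\begin{cases}G(2m,2n+1),&m\le n,\\-G(2n+1,2m),&m>n,\end{cases}
\qquad G(i,j)=\int_0^\infty y_i\xi_j\,dt.
\end{equation}

Write $t=2\sinh\theta$ and $\tau=\min\{t,1\}$, and let $j_0=j_0(t)$ be the least $j\in\N$ with $(j+1)t\ge1$. Then
\begin{equation}\label{eq:tau}
\min\{\theta,1\}\le\tau\le3\theta,\qquad1\le(j_0+1)\tau\le2.
\end{equation}
We also put $\eta_j=\eta-1$ for even $j$ and $\eta_j=\eta$ for odd $j$. The integrand in \eqref{eq:positive} is controlled by the next two lemmas, which are proved in the last section.

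\begin{lem}\label{lem:small}
If $(j+1)t\le3$, then $y_j\simeq t^{1-\eta}((j+1)t)^{\eta_j}$.
\end{lem}

\begin{lem}\label{lem:large}
If $j_0\le i\le j$, then
\[
\Big|\log\big(2\cosh\theta\,e^{(j-i)\theta}y_i\xi_j\big)\Big|\lesssim\log\frac{j+1}{i+1}+\frac1{(i+1)\tau}.
\]
\end{lem}

In the rest of this section $(i,j)$ is the pair that appears in \eqref{eq:positive}, so $D=j-i=2|n-m+1/2|$ is odd. We set $\Phi=2\cosh\theta\,e^{D\theta}y_i\xi_j$, and note that
\[
y_i\xi_j\,dt=\Phi\,e^{-D\theta}\,d\theta.
\]

\begin{proof}[Proof of Proposition \ref{prop:size}]
By \eqref{eq:positive}, we have to show that
\[
G(i,j)\simeq\frac\Lambda D,\qquad\text{where }\Lambda=\Big(\frac{i+1}{j+1}\Big)^{\eta_i}.
\]
Suppose first that $(j+1)t<1$. The indices $i$ and $j+1$ have the same parity, so \eqref{eq:wronski} and Lemma \ref{lem:small} give
\begin{equation}\label{eq:range1}
0<y_i\xi_j\le\frac{y_i}{c_jy_{j+1}}\lesssim\Lambda.
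\end{equation}
This range contributes at most a constant times $\Lambda/(j+1)\le\Lambda/D$.

For $(j+1)t\ge1$ we claim that
\begin{equation}\label{eq:range2}
|\log(\Phi/\Lambda)|\lesssim1+\log(1+D\theta).
\end{equation}
If $j_0\le i$, then $(i+1)\tau\ge1$ and $(j+1)/(i+1)\le1+D\tau$. So \eqref{eq:range2} follows from Lemma \ref{lem:large} and \eqref{eq:tau}. Otherwise $i<j_0\le j$ and $t=\tau<1$, and we write
\[
\Phi=\frac{y_i}{y_{j_0}}\cdot e^{(j_0-i)\theta}\cdot\big(2\cosh\theta\,e^{(j-j_0)\theta}y_{j_0}\xi_j\big).
\]
By Lemma \ref{lem:small}, the first factor is comparable to $((i+1)t)^{\eta_i}=\Lambda((j+1)t)^{\eta_i}$. The second is comparable to $1$, because $\theta\le t/2$. By Lemma \ref{lem:large}, the logarithm of the third is $O(1+\log((j+1)t))$. Since $1\le(j+1)t\le1+D\tau$, we get \eqref{eq:range2} again.

Thus $\Phi/\Lambda$ lies between $C^{-1}(1+D\theta)^{-C}$ and $C(1+D\theta)^C$ when $(j+1)t\ge1$, and this range includes all $\theta\ge1/D$. We conclude that
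\[
\Lambda\int_{1/D}^\infty\frac{e^{-D\theta}}{(1+D\theta)^{C}}\,d\theta\lesssim G(i,j)\lesssim\frac\Lambda D+\Lambda\int_0^\infty(1+D\theta)^Ce^{-D\theta}\,d\theta,
\]
and both sides are comparable to $\Lambda/D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Now $i+1\simeq j+1\simeq n+1$, $D\lesssim i+1$, and $\Lambda\simeq1$. We have to estimate
\[
G(i,j)-\frac1D=\int_0^\infty(\Phi-1)e^{-D\theta}\,d\theta.
\]
When $(i+1)t<1$, \eqref{eq:range1} and \eqref{eq:range2} give $\Phi\lesssim1$, so this range contributes $O(1/(i+1))$. When $(i+1)t\ge1$, the right-hand side in Lemma \ref{lem:large} is bounded. Hence, using $(i+1)\tau\ge1$ and \eqref{eq:tau},
\[
|\Phi-1|\lesssim\frac D{i+1}+\frac1{(i+1)\tau}\le\frac D{i+1}+\frac{1+\theta^{-1/2}}{\sqrt{i+1}}.
\]
Integrating against $e^{-D\theta}$, we arrive at
\[
\Big|G(i,j)-\frac1D\Big|\lesssim\frac1{i+1}+\frac1{\sqrt{(i+1)D}}\lesssim\frac1{\sqrt{(i+1)D}}.
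\]
By \eqref{eq:positive}, this is the stated estimate.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the lemmas}\label{sec:lemmas}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Lemma \ref{lem:average}]
Let $I_i=L\cap[i2^\nu,(i+2)2^\nu-1]$. Then $M_\nu\le\sum_i2^{-\nu}\chi_{I_i\times I_i}$, and each term has norm at most $2\cA(L)$ by H\"older's inequality. The $I_i$ with $i$ of a given parity are disjoint. Since $p\le q$, the sum over each parity also has norm at most $2\cA(L)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:median}]
Let $I=[l,r]$ and $S=\sum_IA^{p'}\sigma$. Choose the least $n_0\in I$ for which the sum of $A^{p'}\sigma$ over $[l,n_0]$ is at least $S/2$. The sum over $[n_0,r]$ is then at least $S/2$ as well. With $f=A^{p'-1}\sigma\chi_I$, we have
\[
T(f\chi_{[l,n_0]})\ge\tfrac12SB\ \text{ on }[n_0,r],\qquad
-T(f\chi_{[n_0,r]})\ge\tfrac12SB\ \text{ on }[l,n_0-1].
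\]
As $\|f\|_{\ell^p(v)}=S^{1/p}$, the restrictions of $B$ to these two sets have norm at most $2\cN S^{-1/p'}$ in $Y$. For sequences with disjoint supports the triangle inequality holds in both choices of $Y$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:H-one}]
We use the usual passage to step functions, as in \cite{HMW}. Let $L=[l,r]$ and $W(x)=w(n)$ for $n\le x<n+1$, $n\in L$. Extend $W$ from the real interval $X_0=[l,r+1]$ to $\mathbb{R}$ by successive reflections.

We check that $[W]_{A_p}\lesssim A$. A real interval $X\subset X_0$ of length at least $1$ can be compared with the union of the unit cells that it meets. A shorter one meets at most two cells, and the ratio of neighbouring values of $w$ in $L$ is at most $2^pA$. For any other real interval $X$, the averages of the powers of $W$ over $X$ are at most three times those over a single subinterval of $X_0$. If $|X|>|L|$ this is $X_0$ itself, and otherwise it is a copy of the longest piece into which the reflection points cut $X$. The essential infimum of $W$ is the same on both intervals, which covers $p=1$.

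Let $F(x)=4f(m)$ for $m\le x\le m+1/4$, $m\in L$, and $F=0$ elsewhere. Then $\|F\|_{L^p(W)}\lesssim\|f\|_{\ell^p(w)}$. For $n\in L$ and $n+1/2\le x\le n+3/4$,
\[
|H_Lf(n)-\mathbf{H}F(x)|\lesssim\sum_{m\in L}\frac{|f(m)|}{(|n-m|+1)^2}\lesssim\sum_{\nu=0}^\infty2^{-\nu}M_\nu|f|(n).
\]
By Lemma \ref{lem:average}, the last operator has norm $O(A^{1/p})$ on $\ell^p(w)$. Theorem \ref{th:sharp} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:H-two}]
For $p=q=2$, apply Theorem \ref{th:testing}(i) to
\[
\nu_1=\sum_{m\in L}\sigma(m)\delta_m,\qquad\nu_2=\sum_{n\in L}u(n)\delta_{n+1/2},
\]
where $\delta_x$ is the unit mass at $x$, and write $f=g\sigma$.

Let $p<q$. Outside $I$ there is no cancellation, so $|H_L(\sigma\chi_I)|\gtrsim\sigma(I)\omega_I$ and $|H_L^*(u\chi_I)|\gtrsim u(I)\omega_I$ on $L\setminus I$. On $I$ we have $\omega_I=1/|I|$. Hence $\cG(L)\lesssim\cT(L)+\cA(L)\lesssim\cT(L)$ by \eqref{eq:A-T}. It remains to prove that the operator $K$ with kernel $1/(|n-m|+1)$ on $L\times L$ satisfies $\|K\|\lesssim\cG(L)$. Criteria of this form for potentials go back to Gabidzashvili and Kokilashvili \cite{GK}. We use a pointwise estimate in the manner of Hedberg \cite{Hed}.

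Let $f\ge0$ with $\|f\|_{\ell^p(v)}=1$, and put
\[
\mathcal{M}(n)=\max_{n\in I\subset L}\frac1{u(I)}\sum_{m\in I}f(m)^pv(m).
\]
Any finite family of intervals has a subfamily with the same union and overlap at most two, so $u(\{\mathcal{M}>\lambda\})\le2/\lambda$. Fix $n\in L$, let $I(\varrho)=\{m\in L:|m-n|\le\varrho\}$, and split $L$ into the sets
\[
\Omega_i=\{m\in L:2^i\le u(I(|m-n|))<2^{i+1}\},\qquad i\in\mathbb{Z}.
\]
If $\Omega_i\ne\emptyset$, let $\varrho$ and $\varrho'$ be the least and greatest values of $|m-n|$ on it. On $\Omega_i$ we have $1/(|m-n|+1)\le3\omega_{I(\varrho)}(m)$, and H\"older's inequality gives
\begin{align*}
\sum_{m\in\Omega_i}\frac{f(m)}{|m-n|+1}&\le\frac{3\cG(L)}{u(I(\varrho))^{1/q}}\,\|f\chi_{I(\varrho')}\|_{\ell^p(v)}\\
&\lesssim\cG(L)\,2^{-i/q}\min\{1,2^i\mathcal{M}(n)\}^{1/p}.
\end{align*}
Since $p<q$, summing over $i$ yields $Kf(n)\lesssim\cG(L)\mathcal{M}(n)^{1/q}$. So $K$ maps $\ell^p(v)$ into $\ell^{q,\infty}(u)$ with norm $O(\cG(L))$. Consequently, for every interval $I\subset L$,
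\[
\sum_mf(m)K(u\chi_I)(m)=\sum_{n\in I}Kf(n)u(n)\lesssim\cG(L)u(I)^{1/q'},
\]
that is, $\|K(u\chi_I)\|_{\ell^{p'}(\sigma)}\lesssim\cG(L)u(I)^{1/q'}$.

The constant $\cG(L)$ does not change when $(p,q,\sigma,u)$ is replaced by $(q',p',u,\sigma)$. Therefore also $\|K(\sigma\chi_I)\|_{\ell^q(u)}\lesssim\cG(L)\sigma(I)^{1/p}$. Theorem \ref{th:testing}(ii), with $\nu_1$ as above and $\nu_2=\sum_{n\in L}u(n)\delta_n$, now gives $\|K\|\lesssim\cG(L)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:small}]
Let $h_n=p_n(1)$ and $g_n=p_n(z)/h_n$. The first identity in \eqref{eq:contig} at $x=1$ reads $d_nh_n=e_nh_{n+1}$. With this, the two identities at $x=z$ become
\[
d_nh_n(g_{n+1}-g_n)=\frac{t^2}2\tilde p_n(z),\qquad d_nh_n\tilde p_n(z)=\sum_{k=0}^nh_k^2g_k,
\]
the second one after multiplying by $h_n$ and summing. Thus $g_n$ increases from $g_0=1$. Because $\eta>1/2$, \eqref{eq:hyp} gives $\sum_{k\le n}h_k^2\simeq(n+1)h_n^2$. It follows that $g_{n+1}\le(1+Ct^2(n+1))g_n$, so $1\le g_n\le e^{Ct^2n^2}$. For $(n+1)t\le3$ we obtain $p_n(z)\simeq(n+1)^{\eta-1}$ and $\tilde p_n(z)\simeq(n+1)^\eta$, which is the assertion.
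\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:large}]
Put $\kappa=e^{-2\theta}$, so that $1-\kappa=te^{-\theta}\le\tau$, and consider the normalized ratios
\[
\rho_j=e^{-\theta}\frac{y_{j+1}}{y_j},\qquad\zeta_j=e^{-\theta}\frac{\xi_j}{\xi_{j+1}}.
\]
In these terms, \eqref{eq:rec} is
\begin{equation}\label{eq:riccati}
c_j\rho_j=1-\kappa+\kappa\frac{c_{j-1}}{\rho_{j-1}},\qquad
c_{j-1}\zeta_{j-1}=1-\kappa+\kappa\frac{c_j}{\zeta_j},\qquad j\ge1.
\end{equation}
The function $\langle x\rangle=\max\{x,1/x\}$ is convex and submultiplicative on $(0,\infty)$, and $|\log x|\le\langle x\rangle-1$. By \eqref{eq:hyp}, there is $B>0$ such that $\langle c_{j-1}\rangle\langle c_j\rangle\le1+B/(j+1)$ for $j\ge1$. So, by \eqref{eq:riccati}, the numbers $\varepsilon_j=\langle\rho_j\rangle-1$ and $\varepsilon_j'=\langle\zeta_j\rangle-1$ satisfy
\begin{equation}\label{eq:contract}
\begin{aligned}
\varepsilon_j&\le\frac B{j+1}+\Big(1+\frac B{j+1}\Big)\kappa\,\varepsilon_{j-1},\\
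\varepsilon'_{j-1}&\le\frac B{j+1}+\Big(1+\frac B{j+1}\Big)\kappa\,\varepsilon'_j.
\end{aligned}
\end{equation}
For $j_0\le k\le j$, \eqref{eq:tau} gives $(j+1)/(k+1)\le1+(j-k)\tau$ and $\kappa\le e^{-2\tau/3}$. Hence
\[
\Pi(k,j):=\kappa^{j-k}\prod_{\nu=k+1}^j\Big(1+\frac B{\nu+1}\Big)\le\kappa^{j-k}\Big(\frac{j+1}{k+1}\Big)^B\lesssim\frac{k+1}{j+1}\,e^{-(j-k)\tau/3}.
\]

We have $\varepsilon_{j_0}\lesssim1$. For $t<1$ this follows from Lemma \ref{lem:small}, because $1\le(j_0+1)t<(j_0+2)t\le3$. For $t\ge1$ we have $j_0=0$ and $\rho_0=(1-\kappa)/c_0\simeq1$. Iterating the first inequality in \eqref{eq:contract} from $j_0$, we get
\begin{equation}\label{eq:eps}
\varepsilon_j\le\Pi(j_0,j)\varepsilon_{j_0}+\sum_{k=j_0+1}^j\Pi(k,j)\frac B{k+1}\lesssim\frac1{(j+1)\tau},\qquad j\ge j_0.
\end{equation}
For fixed $t$, \eqref{eq:riccati} shows first that $\zeta_j\ge(1-\kappa)/c_j$ and then that $\zeta_j$ is bounded above. So the sequence $\varepsilon'_j$ is bounded, and the second inequality in \eqref{eq:contract} can be iterated to infinity:
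\begin{equation}\label{eq:epsprime}
\varepsilon'_j\le\sum_{k=j}^\infty\Pi(j,k)\frac B{k+2}\lesssim\frac1{(j+1)\tau},\qquad j\ge j_0.
\end{equation}

By \eqref{eq:wronski},
\[
\frac1{2\cosh\theta\,y_i\xi_i}=c_i\,\frac{e^\theta\rho_i+e^{-\theta}/\zeta_i}{e^\theta+e^{-\theta}}.
\]
The last fraction is a convex combination of $\rho_i$ and $1/\zeta_i$. So \eqref{eq:hyp}, \eqref{eq:eps}, and \eqref{eq:epsprime} prove the lemma for $j=i$.

For $j>i$, it remains to estimate the logarithm of
\[
e^{-(j-i)\theta}\xi_i/\xi_j=\zeta_i\zeta_{i+1}\cdots\zeta_{j-1}.
\]
Two consecutive factors obey a better bound than each one separately. Indeed, \eqref{eq:riccati} gives $c_{k-1}\zeta_{k-1}\zeta_k=(1-\kappa)\zeta_k+\kappa c_k$. Since $1-\kappa\le\tau$, \eqref{eq:epsprime} yields
\[
\langle\zeta_{k-1}\zeta_k\rangle\le\Big(1+\frac B{k+1}\Big)(1+\tau\varepsilon'_k)\le1+\frac C{k+1},\qquad k>j_0.
\]
We group the factors in pairs and use \eqref{eq:epsprime} for the one that may be left over. This gives
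\[
|\log(\zeta_i\cdots\zeta_{j-1})|\lesssim\sum_{k=i+1}^j\frac1{k+1}+\frac1{(i+1)\tau}\le\log\frac{j+1}{i+1}+\frac1{(i+1)\tau},
\]
and the lemma is proved.
\end{proof}

\end{document}
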